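\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\ip}{\mathfrak p}
\newcommand{\iq}{\mathfrak q}
\newcommand{\ir}{\mathfrak r}
\newcommand{\Ce}{\mathcal C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Lt}{\otimes^{\mathrm L}}
\newcommand{\Hc}{H^\bullet_c}

\begin{document}

\title{A criterion for duality of generalized local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
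We determine all pairs of graded ideals, in a finitely generated graded algebra over a field, for which the duality of Chardin and Divaani-Aazar holds. The condition is the vanishing of the compactly supported cohomology of certain convex sets attached to valuations. It is strictly weaker than sharpness of the grading, and it can depend on the characteristic. The algebra need not be Cohen-Macaulay. For modules of infinite projective dimension, the defect of duality is given by stable cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Chardin and Divaani-Aazar \cite{CD} found a common generalization of graded local duality, Suzuki duality \cite{Su}, and the dualities of \cite{HR} and \cite{CCHS}. They consider a Cohen-Macaulay algebra $S$ of pure dimension $d$ over a field $k$, graded by an abelian group $\Gamma$ and generated by finitely many homogeneous elements $x_i$ and $y_j$. They assume that the grading is \emph{sharp}. By Gordan's theorem of the alternative, this amounts to the existence of $\lambda_0\in\Hom(\Gamma,\RR)$ with
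\begin{equation}\label{sharp}
\lambda_0(\deg x_i)>0>\lambda_0(\deg y_j)\quad\text{for all } i,j.
\end{equation}
With $\ip=(x_i)$, $\iq=(y_j)$ and $(-)^*$ the graded $k$-dual, they prove that
\begin{equation}\label{old}
H^i_\ip(M,N)\simeq H^{d-i}_\iq(N,M\otimes_S\omega_S)^*
\end{equation}
for finitely generated graded modules $M$ and $N$ in two cases: when $\operatorname{pd}M<\infty$, and when $\operatorname{pd}N<\infty$ and $\Tor^S_{>0}(M,\omega_S)=0$. In this paper we drop the assumptions on $S$, $\ip$, $\iq$ and the grading, and give a necessary and sufficient condition for duality.

From now on, $S$ is any finitely generated $\Gamma$-graded $k$-algebra. Graded modules split along the cosets of the subgroup generated by the degrees of $S$, so we may and do assume that $\Gamma$ is finitely generated. Modules, complexes, $\Hom$ and $\Ext$ are graded. Write $S$ as a quotient of a graded polynomial ring $R$ in $n$ variables, and let $D:=\RHom_R(S,\omega_R)[n]$ be its dualizing complex. For a graded ideal $\ia$, let $\Ce_\ia$ be the \v Cech complex $0\to S\to\bigoplus S_{f_i}\to\cdots$ on homogeneous generators $f_i$ of $\ia$. For a finitely generated module $M$ and a complex $Y$, set
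$$
H^i_\ia(Y):=H^i(\Ce_\ia\otimes_SY),\qquad H^i_\ia(M,Y):=\Ext^i_S(M,\Ce_\ia\otimes_S Y).
$$
If $Y$ is a module, the latter is Herzog's generalized local cohomology \cite{H}.

A \emph{valuation} of $S$ is a map $v:S\to\RR\cup\{\infty\}$ with $v(ab)=v(a)+v(b)$, $v(a+b)\geq\min\{v(a),v(b)\}$, $v(0)=\infty$ and $v(k^\times)=0$. We write $v(\ia)=\infty$ if $v$ is infinite on all of $\ia$. Define
$$
Q_v(\ia):=\left\{\lambda\in\Hom(\Gamma,\RR)\ :\
\begin{array}{l} v(s)+\lambda(\gamma)\geq0\ \text{ for all }\gamma\text{ and all } s\in S_\gamma,\\
v(s)+\lambda(\gamma)>0\ \text{ for all }\gamma\text{ and all } s\in \ia_\gamma\end{array}\right\}.
$$
It suffices to impose the weak inequalities on homogeneous generators of the algebra $S$, and the strict ones on homogeneous generators of $\ia$. So $Q_v(\ia)$ is a polyhedron with some faces removed, and only finitely many combinatorial types occur as $v$ varies. We denote by $\Hc$ cohomology with compact supports and coefficients in $k$.

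\begin{thm}\label{main}
Let $\ip$ and $\iq$ be graded ideals of $S$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $i$ and all finitely generated graded $S$-modules $M$ and $N$, one of which has finite projective dimension, there is an isomorphism of graded modules
$$
H^i_\ip(M,N)\simeq H^{-i}_\iq(N,M\Lt_SD)^*.
$$
\item[(b)] $\dim_kS/(\ip+\iq)<\infty$, and $H^i_\ip(S)\simeq H^{-i}_\iq(D)^*$ as graded modules for all $i$.
\item[(c)] $\dim_kS/(\ip+\iq)<\infty$, every $H^i_\ip(S)^*$ is $\iq$-torsion, and every $H^i_\iq(S)^*$ is $\ip$-torsion.
\item[(d)] $\dim_kS/(\ip+\iq)<\infty$, and for every valuation $v$ of $S$,
$$
\Hc(Q_v(\ip))=0\ \text{ unless } v(\iq)=\infty,\qquad \Hc(Q_v(\iq))=0\ \text{ unless } v(\ip)=\infty .
$$
\end{enumerate}
When these conditions hold, the isomorphisms in {\rm(a)} can be chosen functorial, and both sides have finite dimensional graded components.
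\end{thm}

For arbitrary $M$ and $N$ there is a correction term. Let $T(M,N)$ be the cone of the natural map $\RHom_S(M,S)\Lt_SN\to\RHom_S(M,N)$. Its cohomology is the stable cohomology $\widehat{\Ext}{}^\bullet_S(M,N)$ of \cite{AV}, which is Tate cohomology when $S$ is Gorenstein \cite{Bu}.

\begin{thm}\label{allmod}
Under the conditions of Theorem \ref{main}, for all finitely generated graded $M$ and $N$ there is an exact sequence, with $T=T(M,N)$,
$$
\cdots\to H^i_\ip(T)^*\to H^i_\ip(M,N)^*\xrightarrow{\ \theta^i\ }H^{-i}_\iq(N,M\Lt_SD)\to H^{i-1}_\ip(T)^*\to\cdots,
$$
in which $\theta^i$ is functorial. Suppose that $\Ext^j_S(M,S)=0$ for $j\gg0$, as is the case if $S$ is Gorenstein. Then all the $\theta^i$ are bijective if and only if the support of every $\widehat{\Ext}{}^j_S(M,N)$ is disjoint from $V(\ip+\iq)$.
\end{thm}

These results compare with earlier ones as follows.

(i) Condition \eqref{sharp} implies (d). Indeed, if $v(\iq)\neq\infty$, each line parallel to $\lambda_0$ meets $Q_v(\ip)$ in the empty set or in an interval $(\alpha,\beta]$ with $-\infty\le\alpha<\beta<\infty$. These sets have $\Hc=0$, hence so does $Q_v(\ip)$ by the Leray spectral sequence. The same argument applies to $Q_v(\iq)$. In the two cases of \cite{CD} one has $M\Lt_SD\simeq (M\otimes_S\omega_S)[d]$, so we recover \eqref{old}.

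(ii) Condition (d) is weaker than sharpness, already for a bigraded quadric (Example \ref{quadric}). There is a normal toric ring with two monomial ideals for which \eqref{old} holds exactly when $\operatorname{char}k\neq2$ (Example \ref{toric}). Thus duality is not decided by the degrees of the generators, nor by the finiteness of the graded components of local cohomology.

(iii) For $S$ positively graded and $\iq=0$, statement (a) with $\operatorname{pd}M<\infty$ is the graded form of a theorem of Freitas, Jorge-P\'erez, Miranda-Neto and Schenzel \cite{FJMS}. They removed the Cohen-Macaulay hypothesis from the local results of \cite{Su} and \cite{HZ}, and our use of $M\Lt_SD$ follows theirs.

(iv) Yeung \cite{Y} proves a duality, relative to the part of degree zero, for $\ZZ$-graded algebras arising from flips and flops. His two ideals are generated in positive and in negative degrees, as in \eqref{sharp}. We work over a field throughout, as in \cite{CD}.

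The main step is Theorem \ref{support}, which determines, for any graded ideal $\ip$, the homogeneous elements that act locally nilpotently on $H^\bullet_\ip(S)^*$. Its proof uses the polyhedrality theorem of Bieri and Groves \cite{BG}, and a toric modification in the spirit of \cite{AH} and \cite{T}. Lemma \ref{cech} adapts the classical topological computation of cohomology on toric varieties \cite[\S3.5]{F}. Other polyhedral descriptions of local cohomology of semigroup rings can be found in \cite{MOY}.

\section{The support theorem}

Let $f$ be a homogeneous element of a graded $k$-algebra. We call a graded module $H$ \emph{$f$-null} if, for each degree $\gamma$, one has $(f^rH)_\gamma=0$ for $r\gg0$. It is \emph{$\ia$-null} if it is $f$-null for all homogeneous $f\in\ia$. As usual, a module is $f$-torsion if each element is killed by a power of $f$.

\begin{lemma}\label{null}
Let $B$ be a Noetherian graded $k$-algebra, $\ib$ a graded ideal and $f\in B$ homogeneous.

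{\rm(i)} A module $H$ is $f$-null if and only if $H^*$ is $f$-torsion. In particular, $f$-null modules are closed under twists, submodules, quotients and extensions.

{\rm(ii)} If all $H^i_\ib(B)$ are $f$-null, then so are all $H^i_\ib(X)$, for every complex $X$ whose cohomology modules are finitely generated.
\end{lemma}

\begin{proof}
(i) A linear form on $H_\gamma$ is killed by $f^r$ if and only if it vanishes on $I_r:=(f^rH)_\gamma$. This gives one implication. Suppose that no term of the descending chain $(I_r)$ is zero. Then some linearly independent set meets every $I_r$: take one vector if the chain stabilizes, and one vector at each jump otherwise. A form equal to $1$ on this set is not $f$-torsion.

(ii) As $\Ce_\ib$ is a bounded complex of flat modules, we may assume that $X$ is a module. An exact sequence $0\to X'\to F\to X\to0$ with $F$ finite free gives an exact sequence $H^i_\ib(F)\to H^i_\ib(X)\to H^{i+1}_\ib(X')$. Now use descending induction on $i$.
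\end{proof}

Let $P$ be a polyhedron and $Q$ the complement in $P$ of a union of faces. Then $Q$ is a disjoint union of relative interiors of faces, which we call its \emph{cells}. A cell of dimension $j$ has $\Hc$ equal to $k$, placed in degree $j$. Filtering by dimension shows that $\Hc(Q)$ is computed by a complex with one basis element for each cell, whose differential is given by the incidence signs.

\begin{lemma}\label{trunc}
Let $O$ be a convex open subset of $P$ that meets every nonempty face of $P$. Then $\Hc(Q\cap O)\to\Hc(Q)$ is an isomorphism.
\end{lemma}

\begin{proof}
Each cell $G$ meets $O$ in a nonempty open convex subset, so $\Hc(G\cap O)\to\Hc(G)$ is an isomorphism. Filter by dimension and apply the five lemma.
\end{proof}

Let $\Lambda$ be a lattice, $C\subset\Hom(\Lambda,\RR)$ a rational polyhedral cone, and $B=k[C^\vee\cap\Lambda]$, with monomial basis $\chi^u$. Given $e_1,\dots,e_m\in C^\vee\cap\Lambda$ and $u\in\Lambda$, set $\ib=(\chi^{e_1},\dots,\chi^{e_m})$ and
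$$
Q=\{w\in C: e_1(w)>0,\dots,e_m(w)>0\},\qquad U_u=\{w\in C:u(w)>-1\}.
$$
For $Z\subset C$ locally closed, $k_Z$ is the constant sheaf on $Z$ extended by zero.

\begin{lemma}\label{cech}
{\rm(i)} There are isomorphisms $H^i_\ib(B)_u\simeq H^i(C,k_{Q\cap U_u})$. For $e\in C^\vee\cap\Lambda$, multiplication by $\chi^e$ corresponds to the inclusion $U_u\subset U_{u+e}$.

{\rm(ii)} If $C$ contains no line and $H^\bullet_\ib(B)$ is $\chi^e$-null for some $e\in C^\vee\cap\Lambda$, then $\Hc(Q)=0$.
\end{lemma}

\begin{proof}
(i) For $F\subset\{1,\dots,m\}$, let $C_F$ be the face of $C$ on which all $e_i$ with $i\in F$ vanish. The sequence
$$
0\to k_{Q\cap U_u}\to k_{U_u}\to\bigoplus_{|F|=1}k_{C_F\cap U_u}\to\bigoplus_{|F|=2}k_{C_F\cap U_u}\to\cdots
$$
is exact, as one checks on stalks. We have $H^\bullet(C,k_{C_F\cap U_u})=H^\bullet(C_F,C_F\setminus U_u)$. The closed convex set $C_F\setminus U_u$ is empty if and only if $u\in C_F^\vee$. So this cohomology is $k$, in degree $0$, if $u\in C_F^\vee$, and it is zero otherwise. On the other hand, $k[C_F^\vee\cap\Lambda]$ is the localization of $B$ at $\prod_{i\in F}\chi^{e_i}$. The sequence is therefore an acyclic resolution of $k_{Q\cap U_u}$, and its complex of global sections is $(\Ce_\ib)_u$. The compatibility with $\chi^e$ holds term by term.

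(ii) Choose $u\in\Lambda$ negative on $C\setminus\{0\}$. For $r\geq0$, the set $U_{u-re}$ is bounded, convex and open in $C$, and it contains $0$. By (i) and Lemma \ref{trunc},
$$
H^i_\ib(B)_{u-re}\simeq H^i_c(Q\cap U_{u-re})\simeq H^i_c(Q),
$$
and $\chi^{re}:H^i_\ib(B)_{u-re}\to H^i_\ib(B)_u$ is bijective. By hypothesis this map is zero for $r\gg0$.
\end{proof}

The next lemma is a converse for coarser gradings. Fix $a_1,\dots,a_n\in\Gamma$ and $0\le m\leq n$. Let $L$ be the kernel of the map $\ZZ^n\to\Gamma$ given by the $a_i$, and let $\rho:\RR^n=\Hom(\ZZ^n,\RR)\to\Hom(L,\RR)$ be the restriction. For $\xi\in\Hom(L,\RR)$ put
$$
P(\xi)=\RR^n_{\geq0}\cap\rho^{-1}(\xi),\qquad Q(\xi)=\{w\in P(\xi):w_1>0,\dots,w_m>0\}.
$$
For a rational polyhedral cone $\sigma\subset\Hom(L,\RR)$, put $C_\sigma=\RR^n_{\geq0}\cap\rho^{-1}(\sigma)$ and $B_\sigma=k[C_\sigma^\vee\cap\ZZ^n]$. This ring lies between $k[Z_1,\dots,Z_n]$ and $k[Z_1^{\pm1},\dots,Z_n^{\pm1}]$. We grade it by $\Gamma$, with $\deg Z_i=a_i$.

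\begin{lemma}\label{family}
If $\Hc(Q(\xi))=0$ for all $\xi\in\sigma$, then the $\Gamma$-graded modules $H^i_{(Z_1,\dots,Z_m)}(B_\sigma)$ are $(Z_1\cdots Z_n)$-null.
\end{lemma}

\begin{proof}
We use Lemma \ref{cech} with $C=C_\sigma$ and $Q=\bigcup_{\xi\in\sigma}Q(\xi)$. Write $\mathbf 1=(1,\dots,1)$, and $|w|=\sum w_i$ for $w\in\RR^n_{\geq0}$. Choose a norm on $\Hom(L,\RR)$ with $\|\rho(w)\|\leq|w|$. If $w$ is a vertex of some $P(\xi)$, then $\rho$ is injective on the smallest coordinate subspace containing $w$. Hence there is $\kappa\geq1$ such that $|w|\leq\kappa\|\xi\|$ for all $\xi$ and all vertices $w$ of $P(\xi)$.

Fix a degree $\gamma$. We may assume that some $u_0\in\ZZ^n$ has degree $\gamma$. Choose $c>0$ with $|u_0(w)|\leq c|w|$ on $\RR^n_{\geq0}$, and an integer $r\geq c+c\kappa$. Every $u\in\ZZ^n$ of degree $\gamma$ has the form $u_0+\ell$ with $\ell\in L$. For such a $u$, consider the open subset
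$$
O=\{w\in C:\ c|w|<1+\ell(w)\ \text{ and }\ c\kappa\|\rho(w)\|<1+\ell(w)\}
$$
of $C$. If $w\in U_{u-r\mathbf 1}$, then $1+\ell(w)>(r-c)|w|\geq c\kappa|w|$, so $w\in O$. If $w\in O$, then $u(w)\geq\ell(w)-c|w|>-1$. Thus
$$
U_{u-r\mathbf 1}\subset O\subset U_u .
$$
Multiplication by $(Z_1\cdots Z_n)^r$ into the component of multidegree $u$ therefore factors through $H^\bullet(C,k_{Q\cap O})$. Since $r$ does not depend on $\ell$, it suffices to show that this cohomology is zero.

The function $\ell$ factors through $\rho$, so $\rho$ is proper on the closure of $O$. By proper base change, the stalk of $R^\bullet\rho_*k_{Q\cap O}$ at $\xi\in\sigma$ is $\Hc(Q(\xi)\cap O)$. If $c\kappa\|\xi\|\geq1+\xi(\ell)$, then $P(\xi)\cap O$ is empty. Otherwise
$$
P(\xi)\cap O=\{w\in P(\xi):c|w|<1+\xi(\ell)\}
$$
is convex and contains every vertex of $P(\xi)$, so it meets every nonempty face. By Lemma \ref{trunc} the stalk is then $\Hc(Q(\xi))=0$. Hence $R\rho_*k_{Q\cap O}=0$, and $H^\bullet(C,k_{Q\cap O})=0$.
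\end{proof}

We return to $S$ and a graded ideal $\ip$. By \emph{adapted generators} we mean homogeneous generators $z_1,\dots,z_n$ of the algebra $S$, of degrees $a_1,\dots,a_n$, such that $\ip=(z_1,\dots,z_m)$ for some $m$.

\begin{lemma}\label{discrete}
Let $v$ be a valuation of $S$. There are a discrete valuation ring $V\supset k$, with fraction field $K$, and a $k$-algebra map $\phi:S\to K$ with kernel $v^{-1}(\infty)$, such that $v'=\operatorname{ord}_V\circ\,\phi$ satisfies $\Hc(Q_{v'}(\ip))\simeq\Hc(Q_v(\ip))$.
\end{lemma}

\begin{proof}
Take adapted generators and let $J=\{i:v(z_i)<\infty\}$. For $w\in\RR^J$ and $F\subset J$, let $G_F(w)$ be the set of $\lambda$ such that $w_i+\lambda(a_i)$ is zero for $i\in F$ and positive for $i\in J\setminus F$. For $w=(v(z_i))_{i\in J}$, the cells of $Q_v(\ip)$ are the nonempty $G_F(w)$ with $F\cap\{1,\dots,m\}=\emptyset$. The direction space of a nonempty $G_F(w)$ depends only on $F$. Once these spaces are oriented, the incidence sign of two cells $G_F(w)$ and $G_{F'}(w)$ depends only on $F$ and $F'$. Hence $\Hc(Q_v(\ip))$ is determined by the set of $F$ with $G_F(w)\neq\emptyset$.

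By Fourier-Motzkin elimination, this set is determined by the signs of finitely many integral linear forms in $w$. These are the signs of $v$ on finitely many nonzero elements $t_1,\dots,t_s$ of the fraction field $K_0$ of $S/v^{-1}(\infty)$. After inverting some of them, we may assume that all $v(t_j)\geq0$. Let $A=k[t_1,\dots,t_s]$ and $\mathfrak n=\{a\in A:v(a)>0\}$. If $\mathfrak n\neq0$, take $K=K_0$, and let $V$ be a discrete valuation ring of $K$ dominating $A_{\mathfrak n}$ \cite[Tag 00PH]{St}. If $\mathfrak n=0$, take $V=K_0[t]_{(t)}$. In both cases $v'(t_j)$ and $v(t_j)$ have the same sign for all $j$.
\end{proof}

We will use the following theorem of Bieri and Groves \cite[Theorem A]{BG}. Let $K$ be a finitely generated field extension of $k$, and $G$ a finitely generated subgroup of $K^\times$. Then the restrictions to $G$ of the real valuations of $K$ that are trivial on $k$ form a finite union of rational polyhedral cones in $\Hom(G,\RR)$.

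\begin{thm}\label{support}
Let $\ip$ be a graded ideal of $S$ and $f\in S$ a homogeneous element. The following are equivalent:
\begin{enumerate}
\item[(1)] $H^i_\ip(S)^*$ is $f$-torsion for all $i$;
\item[(2)] $\Hc(Q_v(\ip))=0$ for every valuation $v$ of $S$ with $v(f)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Neither condition changes if $\Gamma$ is divided by its torsion subgroup, which is finite. So assume that $\Gamma$ is torsion free.

(2)$\Rightarrow$(1). For a complex $X$ put $\Phi(X)=((\Ce_\ip\otimes_SX)^*)_f$. This is an exact functor, and we must show that $\Phi(S)\simeq0$. Every finitely generated module has a finite filtration whose factors are twists of quotients of $S$ by graded primes, and (2) passes to these quotients. By Noetherian induction, we may assume that $S$ is a domain, that $f\neq0$, and that $\Phi$ vanishes on finitely generated modules with nonzero annihilator.

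Let $K$ be the fraction field of $S$. Take nonzero adapted generators $z_i$, put $g=z_1\cdots z_n$, and use the notation of Lemma \ref{family}. As $\Phi(S/gS)\simeq0$, the element $g$ acts bijectively on the cohomology of $\Phi(S)$. It remains to see that this cohomology is $g$-torsion.

Let $\Delta\subset\Hom(L,\RR)$ be the set of points $\xi=\rho(v(z_1),\dots,v(z_n))$, where $v$ runs over the real valuations of $K$ that are trivial on $k$. For such $v$, the map $\lambda\mapsto(v(z_i)+\lambda(a_i))_i$ exhibits $Q_v(\ip)$ as the product of $Q(\xi)$ and a vector space. Since $v(f)<\infty$, condition (2) gives
\begin{equation}\label{good}
\Hc(Q(\xi))=0\quad\text{for all }\xi\in\Delta.
\end{equation}
By the Bieri-Groves theorem, applied to $G=\{z^\ell:\ell\in L\}$, the set $\Delta$ is a finite union of rational polyhedral cones. It is therefore the support of a subfan $\Sigma'$ of a complete rational fan $\Sigma$.

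The cones $C_\sigma$ with $\sigma\in\Sigma$, together with their faces, subdivide $\RR^n_{\geq0}$. They define a proper birational toric morphism $\widetilde{\mathbf A}\to\mathbf A^n_k$. The scheme $\Spec S_g$ is closed in the torus; let $W$ be its closure in $\widetilde{\mathbf A}$. Then $W\to\Spec S$ is proper, and is an isomorphism over $\Spec S_g$. The toric charts give open subsets $W_\sigma=\Spec S_\sigma$, where $S_\sigma$ is the image of $B_\sigma$ in $S_g$, and $W_\sigma\cap W_{\sigma'}=W_{\sigma\cap\sigma'}$.

The $W_\sigma$ with $\sigma\in\Sigma'$ already cover $W$. Indeed, any point of $W$ is the center of a discrete or trivial valuation $v$ of $K$. As $v\geq0$ on $S$, the vector $(v(z_i))$ lies in $C_\sigma$ for some $\sigma\in\Sigma'$. Then $v\geq0$ on $S_\sigma$, so the center of $v$ lies in $W_\sigma$.

Let $\mathcal K$ be the \v Cech complex of $\mathcal O_W$ for this cover. It is a bounded complex of graded $S$-modules, with finitely generated cohomology by properness. The map $S\to\mathcal K$ becomes a quasi-isomorphism after inverting $g$. By the induction hypothesis, $\Phi(S)\simeq\Phi(\mathcal K)$. The terms of $\mathcal K$ are finite sums of modules $S_\sigma$ with $\sigma\in\Sigma'$. By \eqref{good}, Lemma \ref{family}, and Lemma \ref{null} applied to $B_\sigma$, every $H^i_\ip(S_\sigma)^*$ is $g$-torsion. So the cohomology of $\Phi(\mathcal K)$ is $g$-torsion, as required.

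(1)$\Rightarrow$(2). By Lemma \ref{discrete} we may assume that $v=\operatorname{ord}_V\circ\,\phi$, with $\phi:S\to K$. Take adapted generators with $z_n=f$. Let $J=\{i:v(z_i)<\infty\}$, which contains $n$, and let $\Gamma'$ be the group generated by the $a_i$ with $i\in J$. Then $Q_v(\ip)$ is the product of a vector space and the set $Q'\subset\Hom(\Gamma',\RR)$ defined by the same inequalities.

In $\Lambda=\Gamma'\oplus\ZZ$, put $\epsilon=(0,1)$ and $e_i=(a_i,v(z_i))$ for $i\in J$. These elements generate $\Lambda$. Hence the cone $C_1\subset\Hom(\Lambda,\RR)$ on which they are all nonnegative contains no line. Let $Q_1\subset C_1$ be defined by $e_i>0$ for all $i\in J$ with $i\leq m$. Let $C_0$ and $Q_0$ be the intersections of $C_1$ and $Q_1$ with the hyperplane $\{\epsilon=0\}=\Hom(\Gamma',\RR)$. Then $Q_0$ is closed in $Q_1$, and its complement is homeomorphic to $Q'\times(0,\infty)$. So it suffices to prove that $\Hc(Q_1)=\Hc(Q_0)=0$.

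Let $B=k[C_1^\vee\cap\Lambda]$ and $\ib=(\chi^{e_i}:i\in J,\ i\leq m)$. Identify $\chi^\epsilon$ with a uniformizer $t$ of $V$. Then $V$ is faithfully flat over $k[t]_{(t)}$, and $B\otimes_{k[t]}V$ is a $\Gamma'$-graded subring of $K[\Gamma']$. Consider the graded ring map
$$
\psi:S\to K[\Gamma'],\qquad \psi(s)=\phi(s)\chi^{\deg s}\quad\text{for homogeneous } s.
$$
It sends $z_i$ to $\chi^{e_i}$ times a unit of $V$ if $i\in J$, and to $0$ otherwise. By Gordan's lemma, $B$ is finite over $k[t,\chi^{e_i}:i\in J]$. Thus $B\otimes_{k[t]}V$ is a finitely generated graded module over the Noetherian ring $S\otimes_kV$.

By (1), the modules $H^i_\ip(S\otimes_kV)=H^i_\ip(S)\otimes_kV$ are $f$-null. By Lemma \ref{null}, so are the modules
$$
H^i_\ip(B\otimes_{k[t]}V)=H^i_\ib(B)\otimes_{k[t]}V.
$$
Now $H^i_\ib(B)$ is a $\ZZ$-graded $k[t]$-module with $\deg t=1$. It therefore embeds in its localization at $(t)$, and hence in $H^i_\ib(B)\otimes_{k[t]}V$. So it is $\chi^{e_n}$-null for the grading by $\Gamma'$, and a fortiori for the grading by $\Lambda$. Lemma \ref{cech}(ii) gives $\Hc(Q_1)=0$.

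Similarly, $\psi$ makes $k[C_0^\vee\cap\Gamma']\otimes_kK$ a finitely generated graded module over $S\otimes_kK$. Lemmas \ref{null} and \ref{cech}(ii) then give $\Hc(Q_0)=0$.
\end{proof}

\section{The duality theorem}

Write $R=k[Z_1,\dots,Z_n]$, and let $I^\bullet$ be a bounded graded injective resolution of $\omega_R[n]$. We represent $D$ by the subcomplex $\Hom_R(S,I^\bullet)$ of $I^\bullet$, and set $X^\dagger=\Hom_S(X,D)$. We first construct the duality maps, using the classical residue pairing.

\begin{lemma}\label{pairing}
Assume that $\dim_kS/(\ip+\iq)<\infty$. For complexes $X$ of $S$-modules there are natural $S$-linear maps
$$
\delta_X:\Ce_\ip\otimes_SX^\dagger\to(\Ce_\iq\otimes_SX)^*,\qquad
\delta'_X:\Ce_\iq\otimes_SX\to(\Ce_\ip\otimes_SX^\dagger)^*,
$$
adjoint to one and the same pairing. They are quasi-isomorphisms if $X$ is a finitely generated module killed by $\ip+\iq$.
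\end{lemma}

\begin{proof}
The kernel of $k[Z_i]\to S/(\ip+\iq)$ is a nonzero graded ideal, so it contains a nonconstant monic $\Gamma$-homogeneous polynomial $h_i$. Put $\mathfrak h=(h_1,\dots,h_n)$. The only cohomology of $\Gamma_{\mathfrak h}(I^\bullet)$ is
$$
E=H^n_{\mathfrak h}(\omega_R)=\bigotimes_i\big(k[Z_i]_{h_i}/k[Z_i]\big)\,dZ_i,
$$
in cohomological degree $0$. Expand in powers of the $Z_i^{-1}$ and take the coefficient of $\prod Z_i^{-1}dZ_i$. This defines a form $E\to k$ of degree $0$, which identifies $(0:_E\mathfrak h)$ with $(R/\mathfrak h)^*$. Since $\Gamma_{\ip+\iq}(D)\subset\Gamma_{\mathfrak h}(I^\bullet)$, we obtain a form $H^0_{\ip+\iq}(D)\to E\to k$. As $k$ is a field, it is induced by a map of complexes of graded vector spaces $\tau:\Ce_\ip\otimes_S\Ce_\iq\otimes_SD\to k$.

Evaluation followed by $\tau$ is a pairing $(\Ce_\ip\otimes_SX^\dagger)\otimes_S(\Ce_\iq\otimes_SX)\to k$. Let $\delta_X$ and $\delta'_X$ be its adjoints. If $X$ is a finitely generated module killed by $\ip+\iq$, the two factors reduce to $X^\dagger$ and $X$. As $X$ has finite length, the only cohomology of $X^\dagger$ is $H^0(X^\dagger)=\Hom_R(X,E)$. The pairing identifies it with $\Hom_R(X,(R/\mathfrak h)^*)=X^*$.
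\end{proof}

We now consider the condition
\begin{equation}\tag{$\star$}
\dim_kS/(\ip+\iq)<\infty,\quad H^\bullet_\ip(S)\text{ is $\iq$-null},\quad S/\iq\text{ is $\ip$-null}.
\end{equation}

\begin{pro}\label{perfect}
Assume $(\star)$. Let $X$ be a complex, possibly unbounded, whose cohomology modules are finitely generated. Then $\delta_X$ and $\delta'_X$ are quasi-isomorphisms, and $H^i_\ip(X^\dagger)$ and $H^i_\iq(X)$ have finite dimensional graded components.
\end{pro}

\begin{proof}
These components have at most countable dimension, while the dual of an infinite dimensional vector space has uncountable dimension. So if one of $\delta_X$ and $\delta'_X$ is a quasi-isomorphism, the components are finite dimensional, and the other map is a quasi-isomorphism too. Call $X$ \emph{good} in this case.

Good complexes are closed under quasi-isomorphisms, twists, shifts and cones. Since $\Ce_\ip$, $\Ce_\iq$ and $D$ are bounded, each $H^i(\delta_X)$ depends only on a bounded truncation of $X$. It is therefore enough to show that cyclic modules are good.

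Suppose not, and let $\ir$ be a graded ideal that is maximal such that $X=S/\ir$ is not good. Let $f\notin\ir$ be homogeneous. The kernel and cokernel of $f$ on $X$ are killed by $\ir+(f)$, so they are good. Hence $f$ acts bijectively on the cohomology of the cones of $\delta_X$ and $\delta'_X$. To reach a contradiction, we choose $f$ so that the cohomology of one of these cones is $f$-torsion.

If $\iq\not\subset\ir$, take $f\in\iq$. The source of $\delta'_X$ has $f$-torsion cohomology, and so does the target, by $(\star)$ and Lemma \ref{null}. If $\iq\subset\ir$, then $\ip\not\subset\ir$ by Lemma \ref{pairing}, and we take $f\in\ip$. The source of $\delta_X$ has $f$-torsion cohomology. Its target is $X^*\subset(S/\iq)^*$, which is $f$-torsion by $(\star)$.
\end{proof}

\begin{pro}\label{modules}
Condition $(\star)$ implies the conclusions of Theorem \ref{allmod}.
\end{pro}

\begin{proof}
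Since $D^\dagger\simeq S$, we have $(M\Lt_SD)^\dagger\simeq\RHom_S(M,S)$. Proposition \ref{perfect} for $X=M\Lt_SD$, followed by adjunction, gives
\begin{align*}
\RHom_S\big(N,\Ce_\iq\otimes_S(M\Lt_SD)\big)&\simeq\RHom_S\big(N,(\Ce_\ip\otimes_S\RHom_S(M,S))^*\big)\\
&\simeq\big(\Ce_\ip\otimes_S\RHom_S(M,S)\Lt_SN\big)^*.
\end{align*}
Moreover $H^i_\ip(M,N)=H^i_\ip(\RHom_S(M,N))$, because $M$ has a resolution by finite free modules and $\Ce_\ip\otimes_SN$ is bounded. Applying $(\Ce_\ip\otimes_S-)^*$ to the triangle that defines $T$ yields the exact sequence. In particular, all the $\theta^i$ are bijective if and only if $\Ce_\ip\otimes_ST\simeq0$.

Suppose that $\Ext^j_S(M,S)=0$ for $j\gg0$. Then every $H^j(T)$ is finitely generated. Let $\mathcal K$ be the Koszul complex on homogeneous generators of $\ip$. If $\Ce_\ip\otimes_ST\simeq0$, then $\mathcal K\otimes_ST\simeq\mathcal K\otimes_S\Ce_\ip\otimes_ST\simeq0$. By Nakayama's lemma, the support of each $H^j(T)$ is disjoint from $V(\ip)$.

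Conversely, assume that these supports are disjoint from $V(\ip+\iq)$, and put $Y=H^j(T)/\ip H^j(T)$. Then $Y=\iq Y$. Also $Y=H^0_\ip(Y)$ is $\iq$-null by Lemma \ref{null}, so $Y_\gamma=(\iq^rY)_\gamma=0$ for $r\gg0$. Thus $Y=0$. It follows that $\Ce_\ip\otimes_SH^j(T)\simeq0$ for all $j$, and so $\Ce_\ip\otimes_ST\simeq0$.
\end{proof}

Together with Proposition \ref{modules}, the next statement proves Theorems \ref{main} and \ref{allmod}.

\begin{thm}
Each of the conditions {\rm(a)--(d)} of Theorem \ref{main} is equivalent to $(\star)$. Under these conditions the isomorphisms in {\rm(a)} can be chosen functorial, and both sides have finite dimensional graded components.
\end{thm}

\begin{proof}
$(\star)\Rightarrow$(a). If $M$ or $N$ has finite projective dimension, then $T(M,N)\simeq0$, so the functorial maps $\theta^i$ of Proposition \ref{modules} are bijective. By Proposition \ref{perfect}, $H^i_\ip(M,N)\simeq H^i_\ip((M\Lt_SN^\dagger)^\dagger)$ has finite dimensional components. Dualizing $\theta^i$ gives (a) and the last assertion.

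(a)$\Rightarrow$(b). Take $M=S$ and $N=S/(\ip+\iq)$. We get $\Ext^{n-i}_R(N,\omega_R)=0$ for $i\neq0$. If $N\neq0$, this module is nonzero for $i=\dim N$. Hence $\dim_kN<\infty$. Now take $M=N=S$.

(b)$\Rightarrow(\star)$. By the countability argument of Proposition \ref{perfect}, the components of $H^{-i}_\iq(D)$ are finite dimensional. So $H^i_\ip(S)^*\simeq H^{-i}_\iq(D)$ is $\iq$-torsion, that is, $H^i_\ip(S)$ is $\iq$-null. Also $H^\bullet_\iq(D)$ is $\ip$-null, because its dual is $\ip$-torsion. Let $\mathcal K$ be the Koszul complex on homogeneous generators of $\iq$. Then
$$
Y:=H^\bullet(\mathcal K\otimes_SD)\simeq H^\bullet(\mathcal K\otimes_S\Ce_\iq\otimes_SD)
$$
is $\ip$-null. It is finitely generated, with support $V(\iq)$. The ring $S/\ann Y$ embeds in a finite sum of twists of $Y$, so it is $\ip$-null. Finally, $S/\iq$ has a finite filtration by finitely generated $S/\ann Y$-modules, so it is $\ip$-null too.

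$(\star)\Leftrightarrow$(c). Under $(\star)$, the module $H^i_\iq(S)^*\simeq H^{-i}_\ip(D)$ is $\ip$-torsion, by Proposition \ref{perfect}. Under (c), the module $S/\iq=H^0_\iq(S/\iq)$ is $\ip$-null, by Lemma \ref{null}.

(c)$\Leftrightarrow$(d). Apply Theorem \ref{support} to $\ip$ and each homogeneous $f\in\iq$, and then exchange $\ip$ and $\iq$.
\end{proof}

\begin{remark}
The correction term in Theorem \ref{allmod} is needed. For $S=k[z]/(z^2)$, $\ip=\iq=0$ and $M=N=k$, the left side of (a) is nonzero for $i>0$, and the right side is zero. It can however vanish when both projective dimensions are infinite. This happens for $S=k[a,b]/(a^2,b^2)$, $M=S/(a)$ and $N=S/(b)$.
\end{remark}

If $S$ is the polynomial ring on the $x_i$ and $y_j$, sharpness says that $H^\bullet_\ip(S)$ has finite dimensional components. By Theorem \ref{main}, it is then necessary for duality. For other rings it is not, as the following examples show.

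\begin{example}\label{quadric}
Let $S=k[x_1,x_2,y_1,y_2]/(x_1y_2-x_2y_1)$, $\ip=(x_1,x_2)$ and $\iq=(y_1,y_2)$, with
$$
\deg x_1=(1,0),\qquad\deg x_2=\deg y_1=(1,1),\qquad\deg y_2=(1,2).
$$
This grading is not sharp, since $\deg x_2=\deg y_1$. Let $v$ be a valuation with $v(\iq)\neq\infty$.

If $v(x_2)\leq v(y_1)$, the inequality attached to $y_1$ is redundant in $Q_v(\ip)$, and the relation forces $v(y_2)<\infty$. The argument of (i) in the introduction then applies with $\lambda_0=(3,-2)$. If $v(x_2)>v(y_1)$, the inequality attached to $x_2$ is redundant, and the argument applies with $\lambda_0=(1,-2)$. So $\Hc(Q_v(\ip))=0$. The symmetry $x_1\leftrightarrow y_2$, $x_2\leftrightarrow y_1$ gives the other half of (d). Hence \eqref{old} holds.
\end{example}

\begin{example}\label{toric}
Let $\Pi\subset\RR^{r-1}\times\{1\}$ be a simplicial lattice polytope of dimension $r-1$. Let $S=k[\RR_{\geq0}\Pi\cap\ZZ^r]$, with its $\ZZ^r$-grading. This ring is normal and Cohen-Macaulay. Partition the vertices of $\Pi$ into nonempty sets $A$ and $B$, and put $\ip=(\chi^a:a\in A)$ and $\iq=(\chi^b:b\in B)$. Then $\dim_kS/(\ip+\iq)<\infty$. Let $\Pi_A$ and $\Pi_B$ be the subcomplexes of $\partial\Pi$ induced on $A$ and $B$. We claim that
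\begin{center}
\emph{duality holds for $(\ip,\iq)$ if and only if $\widetilde H_\bullet(\Pi_B;k)=0$.}
\end{center}

For a valuation $v$, the $u$ with $v(\chi^u)<\infty$ are the lattice points in the cone over a face $G$ of $\Pi$, and $v(\chi^u)$ is linear in these $u$. So $Q_v(\ip)$ is a translate of
$$
\{\lambda:\ \lambda>0\text{ on }A\cap G,\ \ \lambda\geq0\text{ on }B\cap G\}.
$$
If $G\neq\Pi$, this set is a product of lines and half-lines. One of the half-lines is closed if $v(\iq)\neq\infty$, and then $\Hc=0$. The case $G=\Pi$ occurs for the trivial valuation. There the cells are dual to the faces of $\Pi_B$, including the empty face, so $H^j_c(Q_v(\ip))\simeq\widetilde H_{r-1-j}(\Pi_B;k)$. The same holds for $\iq$ and $\Pi_A$. Since $\Pi_A$ is a deformation retract of $\partial\Pi\setminus\Pi_B$, Alexander duality shows that $\Pi_A$ is $k$-acyclic if and only if $\Pi_B$ is. The claim now follows from Theorem \ref{main}.

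Now take a $5$-simplex with vertex set $B$, and inside its boundary the six-vertex triangulation of the real projective plane. The minimal nonfaces of this triangulation are ten triangles. Perform a stellar subdivision at each of them, and let $A$ be the set of new vertices. The result is the boundary of a simplicial lattice polytope $\Pi$, and $\Pi_B$ is the projective plane. For the corresponding six-dimensional ring $S$, duality holds if and only if $\operatorname{char}k\neq2$.

No linear form is positive on $A$ and negative on $B$, since otherwise duality would hold in characteristic $2$. So when $\operatorname{char}k\neq2$ this pair satisfies duality without being sharp, even for the finest grading. When $\operatorname{char}k=2$ duality fails, although the \v Cech complexes of all finitely generated graded modules have finite dimensional components.
\end{example}

\end{document}
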